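\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[right=3cm, left=3cm]{geometry}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\renewcommand{\L}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\THH}{\mathsf{THH}}
\newcommand{\HH}{\mathsf{HH}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\TAQ}{\mathsf{TAQ}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
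\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cof}{cof}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{A Deligne--Illusie theorem for higher $\THH$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\geq 2$ we show that the higher topological Hochschild homology
$\THH^{[n]}(A)$ of every commutative $\F_p$-algebra $A$ is algebraic: it is a
simplicial commutative ring and a tensor factor of higher Shukla homology. It
splits into $\THH^{[n]}(\F_p)$ and the higher Hochschild homology of $A$ if and
only if $A$ lifts to $\Z/p^2$. The corresponding splitting over $\Z$ exists if
and only if $A$ lifts to the truncation of the sphere spectrum that retains the
classes $\alpha_1$. For flat local complete intersections this means that
Frobenius lifts modulo $p^2$ for every $p$. In contrast, a splitting of ordinary
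or iterated $\THH$ over $\F_p$ already forces a lift of Frobenius.
\end{abstract}
\maketitle

\section*{Introduction}

The Loday construction $\L_X(A)$ is the tensor of a commutative ring spectrum $A$
with a space $X$. The circle yields topological Hochschild homology, the sphere
$S^n$ yields its higher version $\THH^{[n]}(A)$, and tori yield iterated $\THH$.
If $A$ is a commutative algebra over a ring $k$, the same construction carried
out over $k$ gives a simplicial commutative ring $\L^k_X(A)$, which can be studied
by homological algebra. For $X=S^n$ this is higher Hochschild homology
$\HH^{[n]}(A)$ if $k=\F_p$, and higher Shukla homology $\Sh^{[n]}(A)$ if $k=\Z$.

Many calculations of Loday constructions rest on a splitting
\[ \L_X(A)\simeq \L_X(k)\wedge_k \L_X^k(A). \tag{$*$} \]
It holds for pointed monoid algebras, by the argument of Hesselholt and Madsen
\cite[Theorem 7.1]{HM}, and for the circle and $k=\F_p$ it was investigated by
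Larsen and Lindenstrauss \cite{LL}. Bobkova, H\"oning, Lindenstrauss, Poirier,
Richter and Zakharevich \cite{BHLPRZ} prove versions of $(*)$ with reduced
coefficients, for augmented algebras and for quotients such as $\Z/p^m$. They
observe that $(*)$ fails for number rings, and they ask how general the
phenomenon is. We answer this question for $k=\F_p$ and $k=\Z$, for all
commutative $k$-algebras, and for all spheres of dimension at least two.
Splittings are understood multiplicatively; see Definition \ref{def:split}.

Over $\F_p$ the answer is that \emph{for $n\geq 2$, $\THH^{[n]}(A)$ splits if and
only if $A$ lifts to a flat $\Z/p^2$-algebra} (Theorem \ref{thm:DI}). Liftability
is the hypothesis under which Deligne and Illusie \cite{DI} decompose the de Rham
complex of a smooth variety of dimension less than $p$. Some bound on the
dimension is necessary there, by work of Petrov \cite{Petrov}. Our result needs
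neither smoothness nor a bound of any kind.

Behind it lies a fact that holds whether or not $A$ lifts: \emph{higher $\THH$ of
an $\F_p$-algebra is algebraic}. For $n\geq 2$ we give a formula for
$\THH^{[n]}(A)$ as a simplicial commutative ring, and we obtain a natural
isomorphism of graded rings
\[ \Sh^{[n]}_*(A)\cong \THH^{[n]}_*(A)\otimes_{\F_p}\THH^{[n+1]}_*(\Z;\F_p) \]
(Theorem \ref{thm:algebraic}). The last factor is known \cite[Theorem 3.1]{DLR1}.
So the calculation of higher $\THH$ in characteristic $p$ is reduced, for all
algebras at once, to homological algebra over $\Z$.

Over $\Z$ the role of $\Z/p^2$ is played by a commutative ring spectrum
$S_\alpha$ whose localization at $p$ is the Postnikov section
$\tau_{\leq 2p-3}S_{(p)}$ of the sphere. We show that higher $\THH$ of any
commutative ring can be computed over $S_\alpha$ in place of the sphere, and that
\emph{for $n\geq2$, $\THH^{[n]}(A)$ splits over $\Z$ if and only if $A$ lifts to
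$S_\alpha$} (Theorem \ref{thm:Z}). For a flat local complete intersection this
happens exactly when the Frobenius of $A/p$ lifts to $A/p^2$ for every prime $p$
(Theorem \ref{thm:frobZ}).

The closest earlier argument that we know is due to Mathew \cite{Mathew}. In his
proof of Kaledin's degeneration theorem he uses a lift modulo $p^2$ to control
ordinary $\THH$ in a range of degrees depending on $p$. Devalapurkar \cite{Dev}
obtains larger ranges from lifts to truncated Brown--Peterson spectra. Our
starting points are two results of Dundas, Lindenstrauss and Richter: their use of
the fact that $\THH^{[2]}(\F_p)$ has only two homotopy groups \cite{DLR1}, and
their calculation of the ring $\THH^{[2]}_*(\Z_{(p)})$ \cite{DLR2}. That a lift to
the whole sphere spectrum produces Frobenius lifts is known; see
\cite[Proposition 2.41]{CNY}, the work of Krause quoted there, and \cite{Sz}. The
Loday constructions of $\F_p$ itself are the subject of the recent preprints
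\cite{Zha,Stab}. Our proof decomposes some of them as a by-product, and we claim
no priority for this.

\subsection*{Content}
Section \ref{sec:basic} fixes notation and describes $\Z/p^2$ and $S_\alpha$ as
square-zero extensions. In Section \ref{sec:formal} we reduce the existence of
splittings to a statement about the ground ring alone: for a suitable $R\to k$
the map $\L_X(k)\to\L_X^R(k)$ should have a multiplicative retraction.

We construct this retraction for $k=\F_p$ in Section \ref{sec:Fp}. The
construction works for every finite connected $X$ with $H_1(X;\F_p)=0$, and so do
the results in characteristic $p$ stated above. In Section \ref{sec:Z} we
construct it for $k=\Z$ and all double suspensions, using obstruction theory for
weight graded simplicial rings.

Section \ref{sec:frob} relates splittings to Frobenius lifts by means of power
operations. There we also show that the condition on $H_1$ is sharp: if
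$H_1(X;\F_p)\neq0$, for instance if $X$ is a circle or a torus, then a splitting
over $\F_p$ forces $A$ to lift to $\Z/p^2$ together with its Frobenius (Theorem
\ref{thm:circle}). For such $X$ we prove only this necessary condition.

In Section \ref{sec:appl} we determine higher $\THH$ of local complete
intersections over $\F_p$, show that liftability of a finite $\F_p$-algebra can be
read off from the dimension of a single group, and discuss schemes and number
rings.

\section{Loday constructions and first order thickenings}\label{sec:basic}

We work in the $\infty$-category of commutative ring spectra, that is,
$E_\infty$-rings \cite{HA}. The sphere spectrum is $S$, all smash products are
derived, and a ring is identified with its Eilenberg--Mac Lane spectrum. A
\emph{commutative ring} or \emph{commutative $k$-algebra} is an ordinary one,
unless we say ``spectrum'' or ``simplicial''. A spectrum is $m$-connective if its
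homotopy vanishes in degrees less than $m$. The letters $X,Y$ denote finite
pointed complexes.

For maps $R\to A\to C$ of commutative ring spectra, $\L^R_X(A;C)$ is the
$C$-algebra spectrum with
\[ \Map_C(\L^R_X(A;C),T)\simeq\Map_*(X,\Map_R(A,T)). \]
We omit $R$ if $R=S$ and $C$ if $C=A$. We put $\THH^{[n]}=\L_{S^n}$,
$\Sh^{[n]}=\L^{\Z}_{S^n}$ and $\HH^{[n]}=\L^{\F_p}_{S^n}$. The topological
cotangent complex of $A$ over $R$ is the $A$-module $\TAQ^R(A)$.

Augmented commutative $C$-algebra spectra, \emph{augmented $C$-algebras} for
short, form a pointed $\infty$-category. For an object $B$ let $\bar B$ be the
augmentation ideal and let $Q(B)=\TAQ^C(B)\wedge_BC$ be the module of
indecomposables. The tensor of $B$ with $X$ is $X\odot B=\L^C_X(B;C)$. The functor
$Q$ preserves colimits, $\odot$ preserves them in each variable, and
\begin{equation}\label{eq:rules}
\begin{aligned}
\L^R_X(A;C)&\simeq X\odot(A\wedge_RC), &\qquad S^1\odot B&\simeq C\wedge_BC,\\
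(Y\wedge X)\odot B&\simeq Y\odot(X\odot B), & Q(X\odot B)&\simeq X\wedge Q(B).
\end{aligned}
\end{equation}
In particular $Q(\L_X(A))\simeq X\wedge\TAQ(A)$. The right adjoint of $X\odot-$
sends $T$ to an augmented algebra whose ideal is the function spectrum
$F(X,\bar T)$. For $X=S^1$ it is $\Omega T=C\times_TC$. It follows that for
$C=\F_p$ the functor $-\odot B$ sends mod $p$ homology isomorphisms to
equivalences.

We use the Hurewicz theorem in the form \cite[Theorem 7.4.3.1]{HA}: if
$f\colon B\to B'$ is a map of connective commutative ring spectra whose cofiber
$\cof(f)$, formed in modules, is $m$-connective, then the natural map
\begin{equation}\label{eq:hurewicz}
B'\wedge_B\cof(f)\longrightarrow\TAQ^B(B')
\end{equation}
has a $2m$-connective fiber. Let $C$ be a commutative ring. We call an augmented
$C$-algebra $B$ \emph{connected} if $\bar B$ is $1$-connective. If $B$ is
connective and $X$ is connected, then $X\odot B$ is connected.

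\begin{lem}\label{lem:hurewicz}
Let $f\colon B\to B'$ be a map of connected augmented $C$-algebras.
\begin{enumerate}
\item[(a)] If $\bar B$ is $m$-connective, then the fiber of $\bar B\to Q(B)$ is
$2m$-connective.
\item[(b)] The module $\cof(f)$ is $m$-connective if and only if $\cof(Q(f))$ is.
In particular, $f$ is an equivalence if $Q(f)$ is.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), apply \eqref{eq:hurewicz} to the unit $C\to B$ and change base along the
augmentation. For (b), note that $\cof(Q(f))\simeq\TAQ^B(B')\wedge_{B'}C$. As
$\cof(f)$ is $1$-connective, \eqref{eq:hurewicz} shows that the two cofibers have
the same lowest nonzero homotopy group.
\end{proof}

\begin{defn}\label{def:split}
Let $A$ be a commutative algebra over a commutative ring $k$. We say that
$\L_X(A)$ \emph{splits over $k$} if there is an equivalence
\[ \L_X(A)\simeq\L_X(k)\wedge_k\L^k_X(A) \]
of commutative algebra spectra over $\L_X(k;A)=\L_X(k)\wedge_kA$.
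\end{defn}

From now on $k$ is $\F_p$ or $\Z$. Apply \eqref{eq:hurewicz} to $S\to k$. We find
that $\TAQ(\F_p)$ is $1$-connective with $\pi_1\cong\F_p$. The module $\TAQ(\Z)$
is torsion, and its $p$-primary part is $(2p-2)$-connective with
$\pi_{2p-2}\cong\Z/p$, coming from the first $p$-torsion class
$\alpha_1\in\pi_{2p-3}S$. (For $p=2$ this is $\eta$.) Projection to these lowest
homotopy groups defines a map
\[ d\colon\TAQ(k)\longrightarrow V,\qquad
V=\begin{cases}\Sigma\F_p,&k=\F_p,\\ \prod_p\Sigma^{2p-2}\Z/p,&k=\Z.\end{cases} \]
It corresponds to a section $k\to k\vee V$ of the trivial square-zero extension.
Let $\tilde k=k\times_{k\vee V}k$ be the pullback of this section and the zero
section. For $k=\F_p$ we get $\tilde k=\Z/p^2$. For $k=\Z$ we write
$\tilde k=S_\alpha$. Thus
\[ \pi_*S_\alpha=\Z\oplus\bigoplus_p\Z/p\{\alpha_1\},\qquad
(S_\alpha)_{(p)}\simeq\tau_{\leq2p-3}S_{(p)}, \]
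where we normalize $\alpha_1$ so that it corresponds to $1\in\Z/p$. The pullback
square gives maps of augmented $k$-algebras
\begin{equation}\label{eq:iota}
k\wedge k\longrightarrow k\wedge_{\tilde k}k\longrightarrow k\vee V
\end{equation}
whose composite is classified by $d$.

A \emph{lift} of a commutative $k$-algebra $A$ is a connective commutative
$\tilde k$-algebra spectrum $\tilde A$ with an equivalence
$\tilde A\wedge_{\tilde k}k\simeq A$ of $k$-algebra spectra. For $k=\F_p$ such an
$\tilde A$ is an extension of $A$ by $A$, so this is the same as a flat
$\Z/p^2$-algebra with reduction $A$. The deformation theory of
\cite[\S7.4.2]{HA} gives the following criterion.

\begin{lem}\label{lem:lift}
A commutative $k$-algebra $A$ lifts to $\tilde k$ if and only if the $A$-linear map
$A\wedge_kd\colon A\wedge_k\TAQ(k)\to A\wedge_kV$ extends along the natural map
$A\wedge_k\TAQ(k)\to\TAQ(A)$. \qed
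\end{lem}

\section{From retractions to splittings}\label{sec:formal}

The following argument uses only base change formulas for Loday constructions, of
the kind that underlie the juggling formula of \cite{BHLPRZ}.

\begin{prop}\label{prop:formal}
Let $R\to k$ be a map of commutative ring spectra. Suppose that the natural map
$i\colon\L_X(k)\to\L^R_X(k)$ has a retraction $r$ as a map of augmented
$k$-algebras. Let $A$ be a commutative $k$-algebra spectrum.
\begin{enumerate}
\item[(a)] There is a natural equivalence
$\L_X(A)\simeq\L^R_X(A)\wedge_{\L^R_X(k)}\L_X(k)$, where the base change is along
$r$.
\item[(b)] There is a natural equivalence
$\L^R_X(A)\simeq\L_X(A)\wedge_k\L_{\Sigma X}(R;k)$ of commutative $\L_X(A)$-algebra
spectra.
\item[(c)] If $A\simeq\tilde A\wedge_Rk$ for a commutative $R$-algebra spectrum
$\tilde A$, then $\L_X(A)$ splits over $k$, naturally in $\tilde A$.
\end{enumerate}
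\end{prop}
\begin{proof}
The universal property gives $\L^R_X(-)\simeq\L_X(-)\wedge_{\L_X(R)}R$, and hence
\begin{equation}\label{eq:basechange}
\L^R_X(A)\simeq\L_X(A)\wedge_{\L_X(k)}\L^R_X(k).
\end{equation}
Changing base along $r$ and using $ri\simeq\mathrm{id}$ proves (a). The resulting
map $\L^R_X(A)\to\L_X(A)$ is a retraction of the natural map in the other
direction.

The same formula gives a cofiber sequence of augmented $k$-algebras
\[ \L_X(R;k)\xrightarrow{\ j\ }\L_X(k)\xrightarrow{\ i\ }\L^R_X(k). \]
The map $j\simeq rij$ is null. Its cofiber is therefore the coproduct of $\L_X(k)$
and the suspension $S^1\odot\L_X(R;k)\simeq\L_{\Sigma X}(R;k)$. Inserting this in
\eqref{eq:basechange} proves (b).

For (c), the functor $\L^R_X$ preserves coproducts, so
$\L^R_X(A)\simeq\L^R_X(\tilde A)\wedge_R\L^R_X(k)$ as an algebra over $\L^R_X(k)$.
By (a),
\[ \L_X(A)\simeq\L^R_X(\tilde A)\wedge_R\L_X(k)
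\simeq(\L^R_X(\tilde A)\wedge_Rk)\wedge_k\L_X(k)\simeq\L^k_X(A)\wedge_k\L_X(k). \]
These equivalences respect the $R$-algebra maps from $\L_X(k)$ and from the copy of
$\tilde A$ at the basepoint. So they are equivalences of algebras over
$\L_X(k)\wedge_R\tilde A\simeq\L_X(k;A)$.
\end{proof}

In the other direction, suppose that $X$ is connected, that $A$ is a commutative
$k$-algebra, and that $\L_X(A)$ splits over $k$. Composing the splitting with the
augmentation $\L^k_X(A)\to A$ gives a retraction
\begin{equation}\label{eq:rho}
\rho\colon\L_X(A)\longrightarrow\L_X(k;A)
\end{equation}
of the natural map of $A$-algebra spectra $\L_X(k;A)\to\L_X(A)$. Both algebras are
connective with $\pi_0=A$, so their augmentations are unique and $\rho$ is a
retraction of augmented $A$-algebras. All our necessary conditions use only the
existence of $\rho$.

\begin{prop}\label{prop:converse}
Let $A$ be a commutative $k$-algebra. Let $X=S^n$ with $n\geq1$, or let $k=\F_p$ and
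let $X$ be connected with $\tilde H_*(X;\F_p)\neq0$. If $\L_X(A)$ splits over $k$,
then $A$ lifts to $\tilde k$.
\end{prop}
\begin{proof}
Let $u\colon A\wedge_k\TAQ(k)\to\TAQ(A)$ be the natural map. By \eqref{eq:rules},
$Q(\rho)$ is a retraction of $X\wedge u$. By assumption some $\Sigma^nk$ is a
retract of the $k$-module $X\wedge k$, so $\Sigma^nu$ is a retract of $X\wedge u$.
Hence $u$ has an $A$-linear retraction, and Lemma \ref{lem:lift} applies.
\end{proof}

\section{Higher $\THH$ of $\F_p$-algebras}\label{sec:Fp}

In this section $k=\F_p$. We write $\Sym$ for the derived free simplicial
commutative algebra functor. The forgetful functor from simplicial commutative
algebras over a ring to commutative algebra spectra over that ring preserves
colimits \cite[\S25.1.2]{SAG}, and we suppress it.

\begin{thm}\label{thm:retractFp}
Let $X$ be connected with $H_1(X;\F_p)=0$. Then there is a map
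$r_X\colon\L^{\Z}_X(k)\to T_X$ of augmented simplicial commutative $k$-algebras
such that the composite
\[ \L_X(k)\longrightarrow\L^{\Z}_X(k)\xrightarrow{\ r_X\ }T_X \]
is an equivalence. For $X=S^2$ one can take $T_{X}=\tau_{\leq3}\Sh^{[2]}(k)$.
\end{thm}
\begin{proof}
Put $D=k\wedge k$ and $\Lambda=k\wedge_{\Z}k$, so that the first map is
$X\odot D\to X\odot\Lambda$. Both $\Lambda$ and
$\Sym(\Sigma k)\simeq k\wedge_{k[t]}k$ have homotopy $k$ in degrees $0$ and $1$ and
no other homotopy, so a generator of $\pi_1\Lambda$ gives
$\Sym(\Sigma k)\simeq\Lambda$. As $\Sym$ is a left adjoint, we obtain an
equivalence
\begin{equation}\label{eq:linear}
X\odot\Lambda\simeq\Sym(X\wedge\Sigma k)
\end{equation}
that is natural in $X$.

\emph{Step 1: double suspensions.} The map $D\to\Lambda$ is an isomorphism on
$\pi_0$ and $\pi_1$, so its cofiber is $3$-connective. By Lemma
\ref{lem:hurewicz}(b) and \eqref{eq:rules} the cofiber of
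$S^2\odot D\to S^2\odot\Lambda$ is $5$-connective. This map is therefore an
isomorphism on homotopy in degrees at most $3$. On the other hand, B\"okstedt's
theorem \cite{Bo} says that $\THH_*(k)=k[\mu]$ with $|\mu|=2$. By the K\"unneth
spectral sequence, $S^2\odot D\simeq k\wedge_{\THH(k)}k$ has homotopy in degrees
$0$ and $3$ only. Hence the truncation map
$r_{S^2}\colon S^2\odot\Lambda\to\tau_{\leq3}(S^2\odot\Lambda)$ has the required
property. For $X=Y\wedge S^2$ we take $r_X=Y\odot r_{S^2}$. This covers all wedges
of spheres of dimension at least two.

\emph{Step 2: a minimal cell structure.} If $X\to X'$ is a mod $p$ homology
isomorphism, then the theorem holds for $X$ if and only if it holds for $X'$.
Attach finitely many $2$-cells to $X$ to get a simply connected complex $X_1$.
Since $H_1(X;k)=0$, the map
\[ \pi_2(X_1)\otimes k\cong H_2(X_1;k)\longrightarrow H_2(X_1,X;k) \]
is onto. Attach $3$-cells along classes that map to a basis of the target. The
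result $X_2$ is finite and simply connected, and $H_*(X_2,X;k)=0$. By the $p$-local
relative Hurewicz theorem, $X_2$ receives a mod $p$ homology isomorphism from a
complex with one cell for each element of a basis of $H_*(X_2;k)$. So we may assume
that the $1$-skeleton of $X$ is a point and that the cellular differential of $X$
vanishes modulo $p$.

\emph{Step 3: induction over the skeleta.} Let $X^n$ be the $n$-skeleton and
$W=X^n/X^{n-1}$, with $n\geq2$. Suppose that $r_{X^{n-1}}$ has been constructed. The
inclusion $X^{n-1}\to X^n$ is injective on mod $p$ homology, so the cofiber sequence
$X^{n-1}\wedge k\to X^n\wedge k\to W\wedge k$ of $k$-modules splits. By
\eqref{eq:linear} we get an equivalence
\[ X^n\odot\Lambda\simeq(X^{n-1}\odot\Lambda)\wedge_k(W\odot\Lambda) \]
under $X^{n-1}\odot\Lambda$ which induces the identity on the cofiber
$W\odot\Lambda$. Put $T_{X^n}=T_{X^{n-1}}\wedge_kT_W$ and
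$r_{X^n}=r_{X^{n-1}}\wedge r_W$. This gives a map of cofiber sequences of connected
augmented $k$-algebras
\[ \xymatrix{
X^{n-1}\odot D\ar[r]\ar[d]&X^n\odot D\ar[r]\ar[d]&W\odot D\ar[d]\\
T_{X^{n-1}}\ar[r]&T_{X^n}\ar[r]&T_W.} \]
The outer vertical maps are equivalences, by induction and by Step 1. So the middle
map becomes an equivalence after applying $Q$, and Lemma \ref{lem:hurewicz}(b)
finishes the proof.
\end{proof}

Parts (a) and (b) of Proposition \ref{prop:formal}, with $R=\Z$, now give the
following result.

\begin{thm}[Algebraicity]\label{thm:algebraic}
Let $X$ be connected with $H_1(X;\F_p)=0$. For all commutative $\F_p$-algebras $A$
there are natural equivalences of commutative $A$-algebra spectra
\[ \L_X(A)\simeq\L^{\Z}_X(A)\wedge_{\L^{\Z}_X(\F_p)}T_X
\qquad\text{and}\qquad
\L^{\Z}_X(A)\simeq\L_X(A)\wedge_{\F_p}\L_{\Sigma X}(\Z;\F_p). \]
In particular $\L_X(A)$ is, naturally in $A$, a simplicial commutative ring, and for
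$n\geq2$
\[ \Sh^{[n]}_*(A)\cong\THH^{[n]}_*(A)\otimes_{\F_p}\THH^{[n+1]}_*(\Z;\F_p). \]
\end{thm}

As the equivalences are $A$-linear, they also hold with coefficients in any
$A$-module. For $n=2$ the first one reads
$\THH^{[2]}(A)\simeq\Sh^{[2]}(A)\wedge_{\Sh^{[2]}(\F_p)}\tau_{\leq3}\Sh^{[2]}(\F_p)$.

\begin{thm}[Splitting criterion over $\F_p$]\label{thm:DI}
For a commutative $\F_p$-algebra $A$ the following are equivalent.
\begin{enumerate}
\item[(a)] $A$ lifts to a flat $\Z/p^2$-algebra.
\item[(b)] $\L_X(A)$ splits over $\F_p$ for every connected $X$ with
$H_1(X;\F_p)=0$.
\item[(c)] $\THH^{[n]}(A)$ splits over $\F_p$ for some $n\geq2$.
\item[(d)] $\L_X(A)$ splits over $\F_p$ for some connected $X$ with
$\tilde H_*(X;\F_p)\neq0$.
\end{enumerate}
The splittings in \textup{(b)} can be chosen naturally in the lift.
\end{thm}
\begin{proof}
The composite
$\Lambda\to k\wedge_{\Z/p^2}k\to\tau_{\leq1}(k\wedge_{\Z/p^2}k)$ is an equivalence
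of augmented $k$-algebras. Applying $X\odot-$ shows that
$\L^{\Z}_X(k)\to\L^{\Z/p^2}_X(k)$ has a retraction. By Theorem \ref{thm:retractFp},
so does $\L_X(k)\to\L^{\Z/p^2}_X(k)$ for $X$ as in (b). Thus (a) implies (b) by
Proposition \ref{prop:formal}(c). Clearly (b) implies (c) and (c) implies (d).
Finally, (d) implies (a) by Proposition \ref{prop:converse}.
\end{proof}

\section{Higher $\THH$ over the integers}\label{sec:Z}

The spectrum $\THH^{[2]}(\Z)$ has infinitely many homotopy groups, so it cannot be
recovered as a Postnikov section. We truncate one weight at a time instead.

\begin{thm}\label{thm:retractZ}
The map $\THH^{[2]}(\Z)\to S^2\odot(\Z\vee V)$ induced by \eqref{eq:iota} has a
retraction as a map of augmented $\Z$-algebras.
\end{thm}

The proof needs three algebraic lemmas. Fix a prime $p$ and let $\nu$ be the
$p$-adic valuation. We use the homotopy theory of weight graded simplicial
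commutative rings $B=\bigoplus_{w\geq0}B_w$ with $B_0=\Z$. Weights introduce no
signs. This category is pointed, so it has functors $X\odot-$ and $\Omega$. We write
$Q^a$ for its derived indecomposables, and $N(w)$ for a connective $\Z$-module $N$
placed in weight $w$. Put
\[ B=\Z[x]/(px,x^2),\qquad F=\Sym(\Z/p(1)),\qquad
U=S^2\odot F\simeq\Sym(\Sigma^2\Z/p(1)), \]
where $x$ has weight one. There is an evident map $F\to B$.

\begin{lem}\label{lem:U}
The module $U_w$ is $2w$-connective. The ring $G=\bigoplus_w\pi_{2w}U_w$ is the
quotient of the divided power algebra $\Gamma_{\Z}(y)$ by the elements
$p^j\gamma_j(y)$, $j\geq1$. For $w\geq1$ the group $G_w$ is cyclic of order
$p^{\nu(w)+1}$, generated by $\gamma_w(y)$.
\end{lem}
\begin{proof}
The homotopy ring of $\Sym(\Sigma^2\Z(1))$ is $\Gamma_{\Z}(y)$, with $\gamma_j(y)$ in
weight $j$ and degree $2j$. The ring $U$ is the cofiber of the self-map of
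$\Sym(\Sigma^2\Z(1))$ that sends $y$ to $py$, and hence $\gamma_j(y)$ to
$p^j\gamma_j(y)$. In the associated K\"unneth spectral sequence, the weight $w$ part
of $\Tor_s$ contributes to degree $2w+s$. This proves the first two claims.

It follows that $G_w$ is the quotient of $\Z$ by the numbers $p^j\binom wj$ for
$1\leq j\leq w$. The case $j=w$ shows that it is a $p$-group. From
$j\binom wj=w\binom{w-1}{j-1}$ we see that $p^j\binom wj$ has valuation at least
$j-\nu(j)+\nu(w)\geq\nu(w)+1$, with equality for $j=1$.
\end{proof}

\begin{lem}\label{lem:cells}
Let $w\geq2$ and let $\ell$ be a prime. Then
$\pi_i(Q^a(B)_w\wedge_{\Z}\F_\ell)=0$ for $i>2w-2$.
\end{lem}
\begin{proof}
Derived indecomposables commute with base change. For $\ell\neq p$ we have
$B\wedge_{\Z}\F_\ell\simeq\F_\ell$, and there is nothing to prove. For $\ell=p$,
resolve $\Z/p$ by a free simplicial abelian group with zero multiplication. This
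shows that $B\wedge_{\Z}\F_p$ is the trivial square-zero extension of $\F_p$ by
$W=W_0\oplus W_1$ in weight one. Here $W_0=\F_p$ is constant and $W_1$ is the reduced
free simplicial vector space on $S^1=\Delta^1/\partial\Delta^1$.

Let $\mathbf S=\bigoplus_{j\geq1}\Sym^j$ be the monad for non-unital commutative
$\F_p$-algebras. By the cotriple resolution, the derived indecomposables of
$\F_p\oplus W$ are computed by the bisimplicial vector space
\[ (s,q)\longmapsto\mathbf S^{\circ s}(W)_q. \]
It splits into summands according to the weight $w$ and the degree $w_1\leq w$ in
$W_1$. Such a summand has a basis of iterated monomials. These are rooted trees with
$s$ levels and $w$ leaves, where the leaves are labelled by basis elements of $W$ in
simplicial degree $q$, and $w_1$ of the labels come from $W_1$.

If $s\geq w$, then there is a level on which no vertex branches, so the monomial is
degenerate in the $s$-direction. In degree $q$ the space $W_1$ has $q$ basis
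elements, and any $q-1$ of them span the image of a degeneracy. So if $q>w_1$, the
monomial is degenerate in the $q$-direction. The normalized total complex of the
summand is therefore concentrated in degrees at most $w-1+w_1$. For $w_1<w$ this is
at most $2w-2$.

The summand with $w_1=w$ is the weight $w$ part of the derived indecomposables of
$\F_p\oplus W_1$. But $\F_p\oplus W_1\simeq\Sym(\Sigma\F_p(1))$ is free on a generator
of weight one, so this summand is acyclic for $w\geq2$.
\end{proof}

\begin{lem}\label{lem:Uretract}
The map $U=S^2\odot F\to S^2\odot B$ has a retraction as a map of weight graded
simplicial commutative rings.
\end{lem}
\begin{proof}
By adjunction we have to extend the unit $F\to\Omega^2U$ over $B$. We build $B$ from
$B^{(1)}=F$ by killing one weight after the other. For $w\geq2$ let
$N_w=B^{(w-1)}_w$, and define $B^{(w)}$ by the cofiber sequence
\[ \Sym(N_w(w))\longrightarrow B^{(w-1)}\longrightarrow B^{(w)}. \]
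Then $B^{(w)}$ agrees with $B^{(w-1)}$ in weights less than $w$ and is contractible in
weight $w$. So the colimit of the $B^{(w)}$ is $B$, and applying $Q^a$ shows that
$Q^a(B)_w\simeq\Sigma N_w$.

By induction, each homotopy group of each $B^{(w)}_{w'}$ is finitely generated. Lemma
\ref{lem:cells} then implies that $\pi_iN_w=0$ for $i>2w-3$ and that
$\pi_{2w-3}N_w$ is free. Thus $N_w$ is equivalent to a complex of free abelian groups
concentrated in degrees $0,\dots,2w-3$. By Lemma \ref{lem:U}, the module
$(\Omega^2U)_w\simeq\Sigma^{-2}U_w$ is $(2w-2)$-connective. Every map
$N_w\to(\Omega^2U)_w$ is therefore null, and every map $B^{(w-1)}\to\Omega^2U$ extends
over $B^{(w)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:retractZ}]
Let $\sigma$ be the autoequivalence of weight graded $\Z$-module spectra with
$(\sigma M)_w=\Sigma^{2w}M_w$. It is symmetric monoidal, because even shifts of chain
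complexes introduce no signs. So it acts on weight graded commutative $\Z$-algebra
spectra, where it commutes with $\odot$. By Lemma \ref{lem:U} the algebra
$\sigma^{-1}U$ is connective with $\pi_0=G$, so there is a truncation map
$\sigma^{-1}U\to G$. Moreover $\sigma^{p-1}B$ is the trivial square-zero extension
$\Z\vee\Sigma^{2p-2}\Z/p$. Using Lemma \ref{lem:Uretract} and then forgetting the
weights, we obtain maps of augmented $\Z$-algebras
\begin{equation}\label{eq:Tp}
S^2\odot(\Z\vee\Sigma^{2p-2}\Z/p)\simeq\sigma^{p-1}(S^2\odot B)\longrightarrow
\sigma^{p-1}U\longrightarrow\sigma^pG=:T_p .
\end{equation}
Both maps are surjective on homotopy, and $\pi_*T_p$ is the ring $G$ with $G_w$ in
degree $2pw$.

Precompose \eqref{eq:Tp} with
$\THH^{[2]}(\Z)\to S^2\odot(\Z\vee V)\to S^2\odot(\Z\vee\Sigma^{2p-2}\Z/p)$, and
localize at $p$. We get a ring homomorphism
$f\colon\THH^{[2]}_*(\Z_{(p)})\to G_{(p)}$, and we claim that it is an isomorphism.

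By the definition of $d$ and Lemma \ref{lem:hurewicz}(a), the map
$\Z\wedge\Z\to\Z\vee\Sigma^{2p-2}\Z/p$ is $p$-locally a Postnikov truncation, with
$2p$-connective cofiber. By Lemma \ref{lem:hurewicz}(b), after applying $S^2\odot-$
the cofiber is $p$-locally $(2p+2)$-connective. So $f$ is onto in degree $2p$. Now
recall from \cite[Theorem 2.1]{DLR2} that for every prime
\[ \THH^{[2]}_*(\Z_{(p)})\cong\Z_{(p)}[x_1,x_2,\dots]/(p^nx_n,\ x_n^p-px_{n+1}),
\qquad|x_n|=2p^n. \]
We have just seen that $f(x_1)$ generates $G_1$. Suppose that $f(x_n)$ generates
$G_{p^{n-1}}$. The number $(p^n)!/((p^{n-1})!)^p$ has valuation one, so
$pf(x_{n+1})=f(x_n)^p$ is a unit multiple of $p\gamma_{p^n}(y)$. As $G_{p^n}$ is
cyclic of order $p^{n+1}\geq p^2$, the element $f(x_{n+1})$ generates it. The classes
$\gamma_{p^n}(y)$ generate the $\Z_{(p)}$-algebra $G_{(p)}$, so $f$ is surjective. The
source is concentrated in degrees $2pw$. If $w=\sum w_ip^i>0$ is the $p$-adic
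expansion, then its degree $2pw$ part is generated by $\prod x_{i+1}^{w_i}$, which is
annihilated by $p^{\nu(w)+1}$. Comparing orders with Lemma \ref{lem:U} proves the
claim.

Let $T$ be the product of the $T_p$ in augmented $\Z$-algebras. Then
$\bar T=\prod_p\bar T_p\simeq\bigvee_p\bar T_p$, because $\bar T_p$ is
$2p$-connective. The maps \eqref{eq:Tp} assemble to a map $S^2\odot(\Z\vee V)\to T$.
By the claim, the composite $\THH^{[2]}(\Z)\to T$ is an equivalence after localization
at every prime, so it is an equivalence.
\end{proof}

\begin{thm}[Splitting criterion over $\Z$]\label{thm:Z}
Let $A$ be a commutative ring. For every double suspension $X=Y\wedge S^2$ there is a
natural equivalence
\[ \L^{S_\alpha}_X(A)\simeq\L_X(A)\wedge_{\Z}\L_{\Sigma X}(S_\alpha;\Z), \]
so $\L_X(A)$ is a natural retract of $\L_X^{S_\alpha}(A)$. Moreover, the following are
equivalent.
\begin{enumerate}
\item[(a)] $A$ lifts to $S_\alpha$.
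\item[(b)] $\L_X(A)$ splits over $\Z$ for every double suspension $X$.
\item[(c)] $\THH^{[n]}(A)$ splits over $\Z$ for some $n\geq2$.
\end{enumerate}
\end{thm}
\begin{proof}
By \eqref{eq:iota} the map of Theorem \ref{thm:retractZ} factors through
$\L^{S_\alpha}_{S^2}(\Z)$. Applying $Y\odot-$ we see that
$\L_X(\Z)\to\L^{S_\alpha}_X(\Z)$ has a retraction. Proposition \ref{prop:formal} gives
the displayed equivalence and shows that (a) implies (b). Clearly (b) implies (c), and
(c) implies (a) by Proposition \ref{prop:converse}.
\end{proof}

\section{Splittings and lifts of Frobenius}\label{sec:frob}

Let $c(x,y)=((x+y)^p-x^p-y^p)/p\in\Z[x,y]$. Given a map of commutative rings $B\to C$
with $pC=0$, a \emph{$p$-derivation} is a function $\delta\colon B\to C$ with
\[ \delta(1)=0,\qquad\delta(xy)=x^p\delta(y)+y^p\delta(x),\qquad
\delta(x+y)=\delta(x)+\delta(y)-c(x,y). \]
If $B$ is flat over $\Z$ or over $\Z/p^2$, then the formula $\phi(x)=x^p+p\delta(x)$
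identifies $p$-derivations $B\to B/p$ with ring endomorphisms $\phi$ of $B/p^2$ that
lift the Frobenius of $B/p$. We obtain $p$-derivations from power operations in the
usual way.

\begin{lem}\label{lem:power}
Let $A$ be a commutative ring and let $E\to A$ be a map of commutative ring spectra
with connective fiber $J$. Suppose that the $E$-module structure of $J$ is restricted
from an $A$-module structure. Let $N$ be the $A$-module $\tilde J^0(BC_p)$. Then
$E^0(BC_p)=\pi_0E\oplus N$. Write the total power operation
$\Pow\colon\pi_0E\to E^0(BC_p)$ as $\Pow(x)=x^p+\theta(x)$, and the transfer of $1$ from
the trivial group as $p+\tau$. Then $\theta(1)=0$ and
\[ \theta(xy)=x^p\theta(y)+y^p\theta(x),\qquad
\theta(x+y)=\theta(x)+\theta(y)+c(x,y)\tau,\qquad\theta(p)=(p^{p-1}-1)\tau. \]
\end{lem}
\begin{proof}
The groups $\tilde H^i(BC_p;A)$ vanish for $i\leq0$, so $N\cong\tilde E^0(BC_p)$. The
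product $J\wedge J\to E\wedge J\to J$ factors through the null map
$J\wedge J\to A\wedge J$, so $N^2=0$. The first two formulas now follow because $\Pow$
is multiplicative and $\Pow(x+y)=\Pow(x)+\Pow(y)+c(x,y)(p+\tau)$
\cite[\S VIII.1]{BMMS}. By induction $\theta(m)=\frac{m^p-m}{p}\tau$ for all positive
integers $m$.
\end{proof}

\subsection{Lifts to $S_\alpha$}
We write $D^i(A/\Z;M)$ for Andr\'e--Quillen cohomology \cite{Quillen}. It vanishes for
$i\geq2$ if $A$ is a local complete intersection over $\Z$.

\begin{thm}\label{thm:frobZ}
Let $A$ be a torsion free commutative ring. If $A$ lifts to $S_\alpha$, then for every
prime $p$ the Frobenius of $A/p$ lifts to $A/p^2$. The converse holds if
$D^{2p-1}(A/\Z;A/p)=0$ for all $p$.

In particular, for a flat local complete intersection $A$ over $\Z$ and $n\geq2$,
$\THH^{[n]}(A)$ splits over $\Z$ if and only if Frobenius lifts to $A/p^2$ for every
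$p$.
\end{thm}
\begin{proof}
Fix $p$ and put $M=A/p$. For a commutative ring spectrum $P$ with a map to $A$, let
$\D(P)$ be the space of $P$-linear maps $\TAQ(P)\to\Sigma^{2p-2}M$. This is the space
of maps $P\to A\vee\Sigma^{2p-2}M$ over $A$, so $\D$ sends colimits to limits. The map
$d$ identifies $\pi_0\D(\Z)$ with $M$. If $P$ is a commutative ring and
$e\in\pi_0\D(P)$, let $m(e)\in M$ be the restriction of $e$ to $\Z$. Since
$A\wedge_{\Z}V\simeq\prod_p\Sigma^{2p-2}A/p$, Lemma \ref{lem:lift} says that $A$ lifts
to $S_\alpha$ if and only if for each $p$ there is an $e\in\pi_0\D(A)$ with $m(e)=1$.

The class $e$ defines a square-zero extension $E_e\to P$ with fiber $\Sigma^{2p-3}M$,
in which $\alpha_1$ has image $m(e)$. By the Kahn--Priddy theorem \cite{KP} there is a
class $\omega\in\pi^s_{2p-3}(BC_p)$ that the transfer sends to $\alpha_1$. Its mod $p$
Hurewicz image is nonzero, because the reduced transfer
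$\Sigma^\infty BC_p\to\tau_{\leq2p-3}S_{(p)}$ factors through $\Sigma^{2p-3}\Z/p$. Apply
Lemma \ref{lem:power} to $E_e$ and evaluate on $\omega$. We get a function
$\theta_e\colon P\to\pi_{2p-3}E_e=M$, natural in $(P,e)$, while $\tau$ evaluates to
$m(e)$. If $m(e)=1$, then $\delta_e=-\theta_e$ is a $p$-derivation. Taking $P=A$ proves
the first claim.

For the converse we first compute $\D(P)$ for a polynomial ring $P=\Z[x_i]$. Let $F$ be
the free commutative ring spectrum on the $x_i$. It is the suspension spectrum of a
free $E_\infty$-space, and $\pi_0F=P$. In degrees at most $2p-3$ the mod $p$ homology
of this space is the free $P/p$-module on $1$ and the classes $\beta Q^1x_i$ of degree
$2p-3$, which are to be read as $Q^1x_i$ for $p=2$ \cite[\S I.4]{CLM}. It follows that
$\pi_jF_{(p)}=0$ for $0<j<2p-3$, and that $\pi_{2p-3}F\otimes\F_p$ is the free
$P/p$-module on $\alpha_1$ and the classes $\Pow(x_i)\circ\omega$. By
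\eqref{eq:hurewicz}, $\TAQ^F(P)_{(p)}$ is $(2p-2)$-connective with lowest homotopy
group $\pi_{2p-3}F_{(p)}$. As $\TAQ(F)$ is free on the $x_i$, the transitivity sequence
gives a fiber sequence
\[ \Hom_P(\pi_{2p-3}F,M)\longrightarrow\D(P)\longrightarrow
K\bigl(\textstyle\prod_iM,\,2p-2\bigr). \]
So the only higher homotopy group of $\D(P)$ is $\pi_{2p-2}=\Der(P,M)$, and
$\pi_0\D(P)\cong\Hom_P(\pi_{2p-3}F,M)$. Since \eqref{eq:hurewicz} is induced by the
universal derivation, this isomorphism sends $e$, up to sign, to the effect on
$\pi_{2p-3}$ of the lift $F\to E_e$. In other words,
\[ \pi_0\D(P)\longrightarrow M\times\textstyle\prod_iM,\qquad
e\longmapsto(m(e),(\theta_e(x_i))_i) \]
is a bijection. A $p$-derivation is determined by its values on generators. Hence every
$p$-derivation $P\to M$ is $\delta_e$ for a unique $e$ with $m(e)=1$.

Now let $\delta\colon A\to M$ be a $p$-derivation and let $P_\bullet\to A$ be a
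simplicial resolution by polynomial rings. Then
$\D(A)\simeq\mathrm{Tot}\,\D(P_\bullet)$. The restriction of $\delta$ to $P_j$
determines a component $e_j$ of $\D(P_j)$ with $m(e_j)=1$, and by uniqueness these
components are preserved by the cosimplicial operators. The fiber sequence of
cosimplicial infinite loop spaces
\[ \D(P_\bullet)\longrightarrow\pi_0\D(P_\bullet)\longrightarrow
K(\Der(P_\bullet,M),2p-1) \]
shows that the family $(e_j)$ comes from $\pi_0\D(A)$ if a single obstruction vanishes.
This obstruction lies in $\pi^{2p-1}\Der(P_\bullet,M)=D^{2p-1}(A/\Z;M)$. That proves the
converse, and the last statement follows from Theorem \ref{thm:Z}.
\end{proof}

\subsection{Spaces with nontrivial first homology}
We return to $k=\F_p$.

\begin{thm}\label{thm:circle}
Let $X$ be connected with $H_1(X;\F_p)\neq0$, and let $A$ be a commutative
$\F_p$-algebra. If $\L_X(A)$ splits over $\F_p$, then $A$ has a flat lift to $\Z/p^2$
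that carries a lift of Frobenius.
\end{thm}

Choose a map $h\colon S^1\to X$ that is nonzero on $H_1(-;\F_p)$ and put $T=\L_X(k)$.
The ideal $\bar T$ is $2$-connective by Lemma \ref{lem:hurewicz}. We also write
$\mu\in\pi_2T$ for the image under $h$ of a generator of $\THH_2(k)$.

\begin{lem}\label{lem:mup}
The class $\mu^p\in\pi_{2p}T$ is nonzero.
\end{lem}
\begin{proof}
Let $\PP$ be the free commutative $k$-algebra spectrum functor, and let
$g\colon\PP(\Sigma k)\to k\wedge k$ classify a generator of $\pi_1$. The ring
$\pi_*\PP(\Sigma^2k)$ is free graded commutative on Dyer--Lashof operations applied to
the fundamental class $z$ \cite[\S IX.2]{BMMS}. The first generator after $z$ is
$\beta Q^2z$, or $Q^3z$ if $p=2$, and it has degree $4p-3$. By B\"okstedt's theorem,
$S^1\odot g\colon\PP(\Sigma^2k)\to\THH(k)$ is thus surjective on homotopy and bijective
below degree $4p-3$. So its cofiber is $(4p-2)$-connective.

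By Lemma \ref{lem:hurewicz}(b) the same holds for $S^1\wedge\cof(Q(g))$, hence for
$X\wedge\cof(Q(g))$, and hence for the cofiber of
$X\odot g\colon\PP(X\wedge\Sigma k)\to T$. As $2p+1<4p-2$, this map is injective on
$\pi_{2p}$. Finally, $h$ exhibits $\PP(\Sigma^2k)$ as a retract of
$\PP(X\wedge\Sigma k)$, and $z^p\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:circle}]
Put $T_A=T\wedge_kA=\L_X(k;A)$. The retraction \eqref{eq:rho} and the map $h$ give a map
of augmented $A$-algebras
\[ S^1\odot(A\wedge A)\longrightarrow\L_X(A)\xrightarrow{\ \rho\ }T_A . \]
Its adjoint $A\wedge A\to\Omega T_A$ consists of two sections
$s_0,s_1\colon A\to\Omega T_A$ of the augmentation, where $s_0$ is the unit. Let
$E=A\times_{\Omega T_A}A$ be their pullback. Composing with the augmentation shows that
the two projections $E\to A$ are homotopic. The fiber $J$ of the second projection is the
fiber of $s_0$, and $E$ acts on it through the first projection. Hence
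\[ J\simeq\Omega^2\bar T_A \]
as a non-unital commutative $A$-algebra spectrum, and Lemma \ref{lem:power} applies to
$E\to A$. In particular $\pi_0E$ is a square-zero extension of $A$ by
$\pi_0J=A\otimes\pi_2T$.

We identify the element $p\in\pi_0E$. Let $E_0$ be the result of the same construction
for $A=k$, $X=S^1$ and $\rho=\mathrm{id}$. Since $\rho$ is a retraction, there is a map
$E_0\to E$, given on fibers by $h$ and the unit of $A$. The maps
$\Omega\THH(k)\leftarrow k\wedge k\to k\vee\Sigma k$ are isomorphisms on $\pi_0$ and
$\pi_1$, so $\pi_0E_0\cong\pi_0(k\times_{k\vee\Sigma k}k)=\Z/p^2$. After rescaling $\mu$
we therefore have $p=1\otimes\mu$ in $\pi_0E$.

As $J$ is an $A$-module, evaluation on a generator of $H_{2p-2}(BC_p;\F_p)$ defines an
$A$-linear map
\[ \varepsilon\colon N=\tilde J^0(BC_p)\longrightarrow\pi_{2p-2}J=A\otimes\pi_{2p}T. \]
For $j\in\pi_0J$ the power operation can be computed in $J$. For a suitable choice of the
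generator, $\varepsilon\theta(j)$ is then by definition the Dyer--Lashof operation $Q^1j$
(or $Q^2j$ if $p=2$). Dyer--Lashof operations commute with loops, and on classes of
degree two this one is the $p$th power \cite[Theorem III.1.1]{BMMS}. So
\[ \varepsilon\theta\Bigl(\sum a_i\otimes t_i\Bigr)=\sum a_i^p\otimes t_i^p
\qquad(a_i\in A,\ t_i\in\pi_2T). \]
By Lemma \ref{lem:mup} there is a linear form $\lambda\colon\pi_{2p}T\to\F_p$ with
$\lambda(\mu^p)=1$. Put $\delta=(1\otimes\lambda)\varepsilon\theta\colon\pi_0E\to A$. Then
$\delta(p)=1$. The last formula of Lemma \ref{lem:power} gives
$(1\otimes\lambda)\varepsilon(\tau)=-1$, and the other formulas show that $\delta$ is a
$p$-derivation.

The function $\chi(t)=\lambda(t^p)$ is a linear form on $\pi_2T$ with $\chi(\mu)=1$. Let
$K=A\otimes\ker\chi$, an ideal of $\pi_0E$, and put $\tilde A=\pi_0E/K$. The kernel of
$\tilde A\to A$ is a free $A$-module on $p$, so $\tilde A$ is a flat lift of $A$ to
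$\Z/p^2$. For $j\in K$ we have $\delta(j)=0$, and $c(x,j)$ maps to zero in $A$. Hence
$\delta(x+j)=\delta(x)$, and $\delta$ descends to a $p$-derivation $\tilde A\to A$. This
gives the lift of Frobenius.
\end{proof}

\begin{rem}
In the homotopy of a simplicial commutative $\F_p$-algebra, classes of degree two have
divided powers, so their $p$th powers vanish. Lemma \ref{lem:mup} thus shows that the
hypothesis $H_1(X;\F_p)=0$ in Theorem \ref{thm:retractFp} is necessary.
\end{rem}

\section{Applications}\label{sec:appl}

\subsection{Complete intersections}
Let $\LL_A$ be the algebraic cotangent complex of a commutative $\F_p$-algebra $A$. The
obstruction to lifting $A$ to $\Z/p^2$ lies in $\Ext^2_A(\LL_A,A)$. It vanishes for local
complete intersections, where $\LL_A$ is a complex of projective modules in degrees $0$
and $1$. It also vanishes for Frobenius split algebras \cite[\S3.1]{Zd}. Theorem
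\ref{thm:DI} applies to all of these. In the first case there is a closed formula, whose
first factor is known from \cite{DLR1}.

\begin{cor}\label{cor:lci}
If $A$ is a local complete intersection over $\F_p$ and $n\geq2$, then
\[ \THH^{[n]}(A)\simeq\THH^{[n]}(\F_p)\wedge_{\F_p}\Sym_A(\Sigma^n\LL_A) \]
as commutative $A$-algebra spectra.
\end{cor}
\begin{proof}
It remains to identify $B=\HH^{[n]}(A)$. This is a connected augmented simplicial
commutative $A$-algebra with derived indecomposables $\Sigma^n\LL_A$. By Quillen's
convergence theorem \cite{Quillen}, the powers of the augmentation ideal of a cofibrant
model form a convergent filtration with quotients $\Sym^j_A(\Sigma^n\LL_A)$. For $j\geq2$
these are $(n+2)$-connective, because $\Sym^j(\Sigma^2M)\simeq\Sigma^{2j}\Gamma^j(M)$. So
$\bar B\to\Sigma^n\LL_A$ has an $(n+2)$-connective fiber, and therefore a section. The
induced map $\Sym_A(\Sigma^n\LL_A)\to B$ is an equivalence on all filtration quotients.
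\end{proof}

\begin{ex}\label{ex:quadric}
Let $q=x_1x_2+x_3x_4+x_5x_6$ and $A=\F_p[x_1,\dots,x_6]/(q)$. No flat lift of $A$ to
$\Z/p^2$ carries a lift of Frobenius; see \cite{Zd} or \cite[Lemma 4.6]{KT}. By Theorems
\ref{thm:DI} and \ref{thm:circle}, for connected $X$ the Loday construction $\L_X(A)$
splits over $\F_p$ if and only if $H_1(X;\F_p)=0$. In particular $\THH^{[n]}(A)$ splits
for all $n\geq2$, whereas $\THH(A)$ does not.
\end{ex}

\subsection{Finite algebras}
Liftability already follows from much less than a multiplicative splitting. For
$n\geq2$ the first homotopy group of $\THH^{[n]}(\F_p)$ in positive degrees is
$\pi_{n+1}\cong\F_p$. A generator defines an $A$-linear map
$\eta_A\colon\Sigma^{n+1}A\to\THH^{[n]}(A)$.

\begin{thm}\label{thm:numerical}
Let $A$ be a commutative $\F_p$-algebra and $n\geq2$.
\begin{enumerate}
\item[(a)] $A$ lifts to $\Z/p^2$ if and only if $\eta_A$ has an $A$-linear retraction.
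\item[(b)] If $A$ is finite and $A^\vee=\Hom_{\F_p}(A,\F_p)$, then
\[ \dim\THH^{[n]}_{n+1}(A;A^\vee)\leq\dim\HH^{[n]}_{n+1}(A;A^\vee)+\dim A, \]
with equality if and only if $A$ lifts to $\Z/p^2$.
\end{enumerate}
\end{thm}
\begin{proof}
If $A$ lifts, then Theorem \ref{thm:DI} provides a retraction. Conversely, let $I$ be the
augmentation ideal of $\THH^{[n]}(A)$. It is $n$-connective, so the fiber of
$I\to\Sigma^n\TAQ(A)$ is $2n$-connective by Lemma \ref{lem:hurewicz}. As $2n>n+1$, the
restriction to $I$ of a retraction of $\eta_A$ factors through $\Sigma^n\TAQ(A)$. We
obtain a map $\TAQ(A)\to\Sigma A$ that sends a generator of $\pi_1\TAQ(\F_p)$ to $1$. Maps
$A\wedge_{\F_p}\TAQ(\F_p)\to\Sigma A$ are determined by their effect on $\pi_1$, so up to
a unit this map extends $A\wedge_{\F_p}d$. Now (a) follows from Lemma \ref{lem:lift}.

We have $\HH^{[n]}(A;A^\vee)\simeq\THH^{[n]}(A;A^\vee)\wedge_{\THH^{[n]}(\F_p)}\F_p$. So
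the fiber of $\THH^{[n]}(A;A^\vee)\to\HH^{[n]}(A;A^\vee)$ is $(n+1)$-connective with
$\pi_{n+1}=A^\vee$, and there is an exact sequence
\[ A^\vee\longrightarrow\THH^{[n]}_{n+1}(A;A^\vee)\longrightarrow
\HH^{[n]}_{n+1}(A;A^\vee)\longrightarrow0 \]
of finite-dimensional vector spaces. The dual of the first map is the map
\[ \eta_A^*\colon[\THH^{[n]}(A),\Sigma^{n+1}A]_A\longrightarrow
[\Sigma^{n+1}A,\Sigma^{n+1}A]_A=A \]
on homotopy classes of $A$-linear maps. It is onto exactly when $\eta_A$ has a retraction.
\end{proof}

\begin{ex}
With $q$ as in Example \ref{ex:quadric}, Koblitz's algebra
$C=\F_p[x_1,\dots,x_6]/(q,x_1^p,\dots,x_6^p)$ does not lift to $\Z/p^2$ \cite[\S3]{Zd}. By
Lemma \ref{lem:lift} liftability passes to retracts, so the trivial square-zero extension
$A=C\oplus C^\vee$ does not lift either. Since $A^\vee\cong A$, Theorem
\ref{thm:numerical} shows that for every $n\geq2$ the graded vector spaces
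$\THH^{[n]}_*(A)$ and $\THH^{[n]}_*(\F_p)\otimes\HH^{[n]}_*(A)$ have different dimensions
in degree $n+1$.
\end{ex}

\subsection{Schemes}
For connected $X$ the Loday construction commutes with localization, so it extends to
schemes by Zariski descent. Let $Z$ be a quasi-compact separated $\F_p$-scheme with a flat
lift to $\Z/p^2$. The splitting of Theorem \ref{thm:DI} is natural in the lift, so it can
be glued over a finite affine cover. We obtain
\[ \THH^{[n]}_*(Z)\cong\THH^{[n]}_*(\F_p)\otimes_{\F_p}\HH^{[n]}_*(Z)\qquad(n\geq2), \]
whatever the dimension and the singularities of $Z$. This includes the liftable varieties
of \cite{Petrov}, whose de Rham complexes do not decompose.

\subsection{Number rings}
Let $K$ be a number field and $A=\mathcal O_K[1/N]$. This is a flat local complete
intersection over $\Z$. If $p$ is unramified in $A$, then $A/p^2$ is \'etale over $\Z/p^2$
and Frobenius lifts. If $p\in\mathfrak p^2$ for a prime $\mathfrak p$ of $A$, then it does
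not, because a $p$-derivation $A\to A/\mathfrak p$ vanishes on $\mathfrak p^2$ and sends
$p$ to $1$. By Theorem \ref{thm:frobZ}, for $n\geq2$ the spectrum $\THH^{[n]}(A)$ splits
over $\Z$ if and only if every ramified prime divides $N$. The failure of splitting for
number rings is thus one case of the failure of Frobenius to lift. The ring
$\Z[x_1,\dots,x_6]/(q)$, all of whose fibers over $\Z$ are normal, is another.

\subsection{Ordinary $\THH$}
We end with a question that our methods leave open. Theorem \ref{thm:circle} gives a
necessary condition for $\THH(A)$ to split over $\F_p$, and Lemma \ref{lem:mup} shows that
the retraction on which our sufficiency proofs rest does not exist for the circle. If $A$
is a local complete intersection that lifts to $\Z/p^2$ together with its Frobenius, does
$\THH(A)$ split over $\F_p$?

\end{document}
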